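\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{maintheorem}{Main Theorems}
\numberwithin{definition}{section}

\def\D{{\mathbb{D}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\T{{\mathbb{T}}}
\def\UU{{\mathcal{U}}}
\def\e{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Abel universality under composition]{Short proofs of the composition theorems for Abel universal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charpentier, Manolaki and Maronikolakis proved that Abel universality is preserved under composition from the left with non-constant holomorphic functions, and that rotations are the only holomorphic self-maps of the unit disc, continuous up to the boundary, which preserve it under composition from the right. We give short, self-contained proofs of both theorems. The first rests on the monotonicity of the circular means of a subharmonic function, and needs neither a Picard-type theorem nor the Gross star theorem. The second uses a single application of Runge's theorem at each step of a construction in which the self-map does not appear. It also shows that the continuity assumption can be dropped, which settles a question left open by those authors.
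\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disc, $\T$ for its boundary and $H(\D)$ for the space of holomorphic functions on $\D$. The \emph{dilates} of $f\in H(\D)$ are the functions $f_r(z)=f(rz)$, $0\leq r<1$. For a compact set $K$, the space $C(K)$ of continuous complex functions on $K$ carries the supremum norm. A subset of $\T$ is called \emph{proper} if it is neither empty nor equal to $\T$. We study functions whose dilates approximate arbitrary data on such sets.

\begin{definition}[Abel universal functions]
Let $\rho=(r_n)_{n\geq1}$ be a sequence in $[0,1)$ tending to $1$. The class $\UU_A(\D,\rho)$ consists of those $f\in H(\D)$ such that, whenever $K$ is a proper compact subset of $\T$ and $\vp\in C(K)$, some subsequence of $(f_{r_n})_n$ converges to $\vp$ uniformly on $K$. The union of these classes over all $\rho$ is denoted by $\UU_A(\D)$, and its elements are called Abel universal.
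\end{definition}

Since $C(K)$ has no isolated points, the condition says that $\{f_{r_n}:n\geq1\}$ is dense in each $C(K)$, and it is unaffected by discarding finitely many radii. We may therefore assume throughout that $0<r_1<r_2<\cdots$. By Tietze's extension theorem, it suffices to test the condition on proper closed arcs.

These functions were introduced by Charpentier \cite{Charpentier}, who showed that $\UU_A(\D,\rho)$ is residual in $H(\D)$. They are a radial counterpart of the universal Taylor series of Nestoridis \cite{Nestoridis}, with dilates in place of partial sums, and were studied further in \cite{CharpentierMouze,CMMboundary}. In \cite{CMM}, Charpentier, Manolaki and Maronikolakis asked which holomorphic maps preserve Abel universality under composition on either side, and obtained the following answers.

\begin{maintheorem}
Let $\rho$ be a sequence in $[0,1)$ tending to $1$.
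\begin{enumerate}
\item If $f\in\UU_A(\D,\rho)$ and $g$ is holomorphic and non-constant on $f(\D)$, then $g\circ f\in\UU_A(\D,\rho)$.
\item A holomorphic map $\Phi:\D\to\D$ that extends continuously to $\overline{\D}$ satisfies $f\circ\Phi\in\UU_A(\D,\rho)$ for all $f\in\UU_A(\D,\rho)$ exactly when it is a rotation $z\mapsto e^{i\theta}z$.
\end{enumerate}
\end{maintheorem}

The only earlier proofs that we know of are those of \cite{CMM}. There, Theorem (1) depends on two substantial results. One is the Picard property of Abel universal functions \cite[Corollary 3.6]{CMMboundary}, which shows that $f$ omits at most one value. The other is Kaplan's extension \cite{Kaplan} of the Gross star theorem, which is used to lift a dense set of paths through $g$. Theorem (2) is first reduced to finite Blaschke products and then to automorphisms. For an automorphism, a counterexample is built by a three-case induction, applying Mergelyan's theorem along the images of two radii.

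Our purpose is to give simpler proofs. For Theorem (1), we observe that the definition of Abel universality directly forces bounded continuous subharmonic functions on $f(\D)$ to be constant. This makes both of the results just mentioned unnecessary. For Theorem (2), we note that a function in $\UU_A(\D,\rho)$ can be kept bounded on any closed subset of $\D$ that avoids the circles $r_n\T$ and one radius. We then obtain a suitable set by picking, on the $\Phi$-image of each dilated arc, the points farthest from these obstacles. This treats all maps other than monomials at once, and monomials are trivial to handle.

Several ingredients are borrowed. The plan of lifting paths approximately through $g$ and then applying the universality of $f$ comes from \cite{CMM}. Approximate lifting goes back to Iversen \cite{Iversen} and Sto\"ilow, and its derivation from a maximum principle and a chain of discs is classical; see \cite{Kuroda,Tsuji}. Subharmonic functions are applied to Abel universality, for another purpose, in \cite[Section 3]{CMMboundary}. The idea of ruling out universality by a bound at one point of every dilate of a compact set appears in \cite[Section 3]{CharpentierMouze} and in \cite{CMM}, and the induction in Lemma \ref{runge} is of the standard kind used in those papers. None of the results of these works is assumed below. We rely only on textbook facts about holomorphic and subharmonic functions \cite{Ransford,Rudin}.

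Sections \ref{left} and \ref{right} prove Theorems (1) and (2), respectively. In Section \ref{further} we remove the continuity assumption from Theorem (2), answering the question raised in \cite[Remark 3.6]{CMM}.

\section{Invariance under composition from the left}\label{left}

In this section we fix $f\in\UU_A(\D,\rho)$ and put $\Omega=f(\D)$. As $f$ is not constant, $\Omega$ is a domain. We prove the first of the Main Theorems.

\begin{theorem}\label{thm-left}
If $g:\Omega\to\C$ is holomorphic and non-constant, then $g\circ f\in\UU_A(\D,\rho)$.
\end{theorem}

All that we need to know about $\Omega$ is the following Liouville property.

\begin{lemma}\label{liouville}
Every bounded continuous subharmonic function $u$ on $\Omega$ is constant.
\end{lemma}

\begin{proof}
We may assume that $\inf_\Omega u=0$ and $u\leq1$. Let $m$ be normalised arc length on $\T$. Since $u\circ f$ is subharmonic on $\D$, the mean
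\[
I(r)=\int_\T u(f(r\zeta))\,dm(\zeta)
\]
is a non-decreasing function of $r\in[0,1)$. Given $\e>0$, take a proper closed arc $K$ with $m(\T\setminus K)<\e$ and a point $w$ of the open set $\{u<\e\}$. Approximating the constant $w$ on $K$ by dilates of $f$, we find radii $r$ arbitrarily close to $1$ such that $u\circ f<\e$ on $rK$, and hence $I(r)\leq2\e$. By monotonicity, $I\leq 2\e$ on all of $[0,1)$. Thus $I\equiv0$, and the non-negative continuous function $u\circ f$ vanishes identically.
\end{proof}

Iversen's property follows from this by the classical argument, which we include.

\begin{lemma}\label{iversen}
Let $g$ be holomorphic and non-constant on $\Omega$, let $B$ be an open disc, and let $V$ be a component of $g^{-1}(B)$. Then $g(V)$ is dense in $B$.
\end{lemma}

\begin{proof}
After an affine change of $g$, we may assume that $B=\D$. Suppose that there is a point $a\in\D\setminus\overline{g(V)}$, and define
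\[
u=\log\left|\frac{1-\bar a g}{g-a}\right|\quad\text{on }V,\qquad u=0\quad\text{on }\Omega\setminus V.
\]
On $V$ this function is positive, bounded and harmonic. As $V$ is a component of $\{|g|<1\}$, we have $|g|=1$ on $\Omega\cap\partial V$, so $u$ is continuous on $\Omega$. It satisfies the local submean inequality at points of $V$ by harmonicity, and at all other points because $u\geq0$. Hence $u$ is subharmonic, and so constant by Lemma \ref{liouville}. Then $(g-a)/(1-\bar a g)$ has constant modulus on $V$, which forces $g$ to be constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-left}]
Fix a proper closed arc $K$, a function $\vp\in C(K)$ and $\e>0$. Divide $K$ into consecutive closed arcs $K_1,\dots,K_N$, with $K_j$ running from $\zeta_j$ to $\zeta_{j+1}$, so short that each $\vp(K_j)$ lies in an open disc $B_j$ of radius $\e$. Let $B_0$ be an open disc meeting both $B_1$ and $g(\Omega)$, and let $V_0$ be a component of $g^{-1}(B_0)$. Note that $B_{j-1}\cap B_j\neq\emptyset$ for $1\leq j\leq N$; when $j\geq2$, this intersection contains $\vp(\zeta_j)$.

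For $j=1,\dots,N$ in turn, Lemma \ref{iversen} provides $w_j\in V_{j-1}$ with $g(w_j)\in B_j$, and we let $V_j$ be the component of $g^{-1}(B_j)$ containing $w_j$. Put $w_{N+1}=w_N$. For $1\leq j\leq N$, the domain $V_j$ contains $w_j$ and $w_{j+1}$, and hence a path joining them. Concatenating these paths gives $h\in C(K)$ with $h(K_j)\subset V_j$ for each $j$.

The sets $h(K_j)$ are compact and the sets $V_j$ are open. So any dilate $f_{r_n}$ that is close enough to $h$ on $K$ maps each $K_j$ into $V_j$, and such a dilate exists because $f\in\UU_A(\D,\rho)$. For $\zeta\in K_j$, both $g(f(r_n\zeta))$ and $\vp(\zeta)$ then lie in $B_j$. Therefore $|(g\circ f)_{r_n}-\vp|<2\e$ on $K$.
\end{proof}

\section{Invariance under composition from the right}\label{right}

As in \cite{CMM}, we prove the second of the Main Theorems in a form that also covers the larger class $\UU_A(\D)$.

\begin{theorem}\label{thm-right}
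Let $\Phi:\D\to\D$ be a holomorphic map that extends continuously to $\overline{\D}$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $f\circ\Phi\in\UU_A(\D,\rho)$ for every $f\in\UU_A(\D,\rho)$;
\item $f\circ\Phi\in\UU_A(\D)$ for every $f\in\UU_A(\D,\rho)$;
\item $\Phi$ is a rotation.
\end{enumerate}
\end{theorem}

The proof uses two lemmas about the set
\[
\Gamma=[0,1)\cup\bigcup_{n\geq1}r_n\T,
\]
which is closed in $\D$. The first relies on Runge's theorem: if a compact set $L\subset\C$ has connected complement, then every function holomorphic near $L$ is a uniform limit of polynomials on $L$.

\begin{lemma}\label{runge}
If $E$ is closed in $\D$ and disjoint from $\Gamma$, then some $f\in\UU_A(\D,\rho)$ satisfies $|f|\leq1$ on $E$. In particular, $\UU_A(\D,\rho)$ is not empty.
\end{lemma}

\begin{proof}
Consider the pairs formed by a proper closed arc whose endpoints are roots of unity and a Laurent polynomial with coefficients in $\Q+i\Q$. Let $(K_n,\vp_n)_{n\geq1}$ list each such pair infinitely often. Every proper compact subset $K$ of $\T$ lies in one of these arcs, and these Laurent polynomials are dense in $C(K)$. So a function $f\in H(\D)$ belongs to $\UU_A(\D,\rho)$ as soon as $\sup_{K_n}|f_{r_n}-\vp_n|\to0$.

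Put $r_0=0$ and $L_n=\{|z|\leq r_n\}$. For $n\geq1$, the compact set $E\cap\{r_{n-1}\leq|z|\leq r_n\}$ misses $\Gamma$. Hence, for a small $\eta_n>0$, it lies in the annular sector
\[
S_n=\{re^{it}:\ r_{n-1}+\eta_n\leq r\leq r_n-\eta_n,\ \ \eta_n\leq t\leq2\pi-\eta_n\}.
\]
The sets $L_{n-1}$, $S_n$ and $r_nK_n$ are pairwise disjoint, and their union has connected complement. Starting from $P_0=0$, Runge's theorem therefore gives polynomials $P_n$ such that
\begin{align*}
|P_n(z)-P_{n-1}(z)|&\leq2^{-n}\quad\text{for }z\in L_{n-1},\\
|P_n(z)|&\leq2^{-n}\quad\text{for }z\in S_n,\\
|P_n(z)-\vp_n(z/r_n)|&\leq2^{-n}\quad\text{for }z\in r_nK_n.
\end{align*}
By the first inequality, $(P_n)_n$ converges to some $f\in H(\D)$ with $|f-P_n|\leq2^{-n}$ on $L_n$. The other two then give $|f|\leq2^{1-n}\leq1$ on $S_n$ and $|f_{r_n}-\vp_n|\leq2^{1-n}$ on $K_n$.
\end{proof}

\begin{lemma}\label{monomial}
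Let $\Phi:\D\to\D$ be holomorphic and let $K\subset\T$ be infinite and compact. If $\Phi(rK)\subset\Gamma$ for infinitely many $r\in(0,1)$, then $\Phi(z)=cz^k$ for some $c\in\C$ and some integer $k\geq0$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is not constant. Take $r\in(0,1)$ with $\Phi(rK)\subset\Gamma$. The compact set $\Phi(rK)$ meets only finitely many of the circles $r_n\T$. So one of the real-analytic functions $\operatorname{Im}\Phi$ and $|\Phi|^2-r_n^2$, $n\geq1$, has infinitely many zeros on $r\T$, and thus vanishes on all of $r\T$. This function is not $\operatorname{Im}\Phi$, since $\Phi$ would then be constant by the maximum principle. Hence $|\Phi|=r_n$ on $r\T$ for some $n$, which means that $z\mapsto\Phi(rz)/r_n$ is a finite Blaschke product.

It follows that $\Phi$ is rational, and that if $a\in\C\setminus\{0\}$ is a zero of $\Phi$, then $r^2/\bar a$ is a pole. As this holds for infinitely many $r$, there is no such zero. The Blaschke product is therefore a monomial, and so is $\Phi$.
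\end{proof}

These lemmas combine to give the required counterexamples.

\begin{prop}\label{counterexample}
Let $\Phi:\D\to\D$ be holomorphic, and suppose that there is an infinite proper compact set $K\subset\T$ such that
\begin{equation}\label{escape}
\min_{\zeta\in K}|\Phi(r\zeta)|\to1\quad\text{as }r\to1.
\end{equation}
If $\Phi$ is not a rotation, then $f\circ\Phi\notin\UU_A(\D)$ for some $f\in\UU_A(\D,\rho)$.
\end{prop}

\begin{proof}
If $\Phi(z)=cz^k$, then $|c|=1$ by \eqref{escape}, and $k\geq2$ because $\Phi$ maps into $\D$ and is not a rotation. For any $f\in\UU_A(\D,\rho)$, all the dilates of $f\circ\Phi$ then take equal values at $1$ and $e^{2\pi i/k}$, so $f\circ\Phi\notin\UU_A(\D)$.

Otherwise, Lemma \ref{monomial} gives $s\in(0,1)$ such that $\Phi(rK)\not\subset\Gamma$ for all $r\in[s,1)$. Put $d(z)=\operatorname{dist}(\Phi(z),\Gamma)$. The function $\delta(r)=\max_{\zeta\in K}d(r\zeta)$ is continuous and positive on $[s,1)$. Hence the set
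\[
A=\{r\zeta:\ s\leq r<1,\ \zeta\in K,\ d(r\zeta)=\delta(r)\}
\]
is closed in $\D$, it meets $rK$ for every $r\in[s,1)$, and its image $E=\Phi(A)$ is disjoint from $\Gamma$. Moreover, $E$ is closed in $\D$. Indeed, if $z_j\in A$ and $\Phi(z_j)\to w\in\D$, then \eqref{escape} keeps $(z_j)_j$ in a compact subset of $\D$, so a subsequence converges to some $z\in A$, and $w=\Phi(z)$.

By Lemma \ref{runge}, there is $f\in\UU_A(\D,\rho)$ with $|f|\leq1$ on $E$. For every $r\in[s,1)$, we then have $|f\circ\Phi|\leq1$ at some point of $rK$. So no sequence of dilates of $f\circ\Phi$ with radii tending to $1$ converges uniformly on $K$ to the constant $2$, and $f\circ\Phi\notin\UU_A(\D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-right}]
Rotations commute with dilation and permute the proper compact subsets of $\T$, so (c) implies (a). Clearly (a) implies (b). Assume (b), and take any $f\in\UU_A(\D,\rho)$. If $\Phi(\zeta)\in\D$ for some $\zeta\in\T$, then $f\circ\Phi$ has a finite radial limit at $\zeta$, which is impossible for an Abel universal function. Thus $|\Phi|=1$ on $\T$. By uniform continuity, \eqref{escape} holds when $K$ is a closed half-circle, and Proposition \ref{counterexample} yields (c).
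\end{proof}

\section{A further extension}\label{further}

The continuity of $\Phi$ on $\overline{\D}$ was needed only to obtain \eqref{escape}. It can be replaced by Fatou's theorem, which states that a bounded holomorphic function on $\D$ has radial limits at almost every point of $\T$.

\begin{theorem}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thm-right} are equivalent for every holomorphic map $\Phi:\D\to\D$.
\end{theorem}

\begin{proof}
Only the implication from (b) to (c) needs a new argument. Assume (b). As before, $\Phi$ has no radial limit lying in $\D$. By Fatou's theorem, the functions
\[
\psi_j(\zeta)=\sup_{1-1/j\leq r<1}\bigl(1-|\Phi(r\zeta)|\bigr),\qquad \zeta\in\T,\ j\geq1,
\]
therefore tend to $0$ almost everywhere. They are lower semicontinuous, hence measurable. By Egorov's theorem and the inner regularity of arc length, they tend to $0$ uniformly on some compact subset $K$ of the upper half-circle that has positive measure. This set is infinite and proper, and it satisfies \eqref{escape}. Proposition \ref{counterexample} now shows that $\Phi$ is a rotation.
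\end{proof}

\end{document}
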